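\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Optimal Cross-Phase Modulation between Co-propagating
       Single Photons in an Atomic Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two co-propagating photons can acquire a conditional phase of
$\pi$ with arbitrarily small error, however weakly each atom couples to the
light. The photons overtake each other repeatedly in a static sequence of
slow-light cells. For long pulses and $N$ atoms of cooperativity $C$, the gate
error is of order $1/(CN^{1/3})$ and the heralded error is exponentially small
in $N^{1/3}$. We prove that no number-conserving forward medium has a better
scaling of the gate error, whatever its level scheme and control fields. The
proof gives an inequality between conditional phase and loss whose leading
constant is sharp for every phase and every $C$.
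\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\emph{Introduction:---}
Cross-phase modulation (XPM), the shift of the phase of one light pulse by
another, would provide a deterministic quantum gate if one photon could produce
a shift of $\pi$~\cite{Chuang}. Electromagnetically induced transparency (EIT)
greatly enhances XPM~\cite{Schmidt}, but the slow pulse is soon overtaken by the
fast one, and the phase is then limited by the coupling of a single
atom~\cite{Harris}. Double EIT keeps the pulses together~\cite{Lukin}. Wang,
Marzlin and Sanders~\cite{WMS} designed a five-level version, argued that it is
optimal among such schemes, and estimated a largest phase of about $0.1$~rad for
two focused photons. Multimode analyses then found that velocity-matched photons
cannot acquire a large phase with high fidelity~\cite{Shapiro,GB}. The phase
becomes uniform if one pulse passes through the other~\cite{Rothenberg,Marzlin},
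although phase noise remains an obstacle in phenomenological Kerr
models~\cite{Dove}.

High-fidelity gates have since been proposed that use repeated scattering from
quantum emitters~\cite{Chudzicki,Brod,Schrinski,Levy,Pettersson}. They rely on
emitters that radiate almost entirely into the guided mode. For weakly coupled
atoms without direct interactions, the best gate known to us is that of
Iakoupov, Borregaard and S{\o}rensen~\cite{Iakoupov}. It uses stationary
light~\cite{Andre}, in which backscattering turns the ensemble into a resonator.
Its error falls as $N^{-1/2}$ with the atom number, and its heralded error as
$N^{-3/2}$.

In this letter we return to purely forward propagation and determine what it can
achieve. We first construct a gate with error of order $N^{-1/3}$ and
exponentially small heralded error. We then derive a bound,
Eq.~(\ref{bound}), that holds for every level scheme in a wide class, including
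the five-level scheme of Ref.~\cite{WMS}. It shows that the exponent $1/3$ is
optimal. Finally we show that the bound is attained. Spontaneous emission and
all temporal modes are included throughout.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\emph{Scheme:---}
Two distinguishable signal photons pass once through $N$ atoms along a
waveguide. An atom has Hamiltonian $H$ ($\hbar=1$) and couples to the
forward-moving channels $\mu$ through lowering operators $L_\mu$. All other
emission is loss. It is independent for different atoms and is described by a
decay operator $\Gamma\ge0$.

We use Markovian input-output theory in retarded time~\cite{IO,Smatrix}. The
amplitude for an atom to scatter the light without loss and return to its
initial state $|g\rangle$ is a sum over time-ordered histories. Each photon may
pass untouched, each absorption contributes $-L_\mu^\dagger$, and each emission
contributes $L_\mu$. Between these events the atom evolves with the contraction
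$G(t,s)$ generated by
\begin{equation}
 \mathcal K=-iH-\tfrac12\Big(\Gamma+\sum_\mu L_\mu^\dagger L_\mu\Big).
\end{equation}
The resulting scattering operator is a contraction, and that of the chain is the
ordered product over the atoms.

Fix normalized input and output modes for each signal. Let $A_{10}$, $A_{01}$
and $A_{11}$ be the amplitudes between these modes for photon 1 alone, photon 2
alone, and the pair. We measure the error of a gate with conditional phase
$\phi\in(0,\pi]$ by
\begin{equation}
 \epsilon=1-\tfrac1{16}\big|1+A_{10}+A_{01}+e^{-i\phi}A_{11}\big|^2 .
 \label{eps}
\end{equation}
This is the Choi-Jamio{\l}kowski infidelity when every event that leaves a trace
in the medium or its environment counts as a failure.

Our scheme uses the N-type atom of Ref.~\cite{Schmidt},
\begin{align}
 H&=\Omega\big(|e\rangle\langle s|+|s\rangle\langle e|\big)
     -\Delta|d\rangle\langle d| ,\nonumber\\
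 L_{\rm slow}&=\sqrt{C\gamma}\,|g\rangle\langle e| ,\quad
 L_{\rm fast}=\sqrt{C\gamma}\,|s\rangle\langle d| ,\label{atom}\\
 \Gamma&=\gamma\big(|e\rangle\langle e|+|d\rangle\langle d|\big),\nonumber
\end{align}
with a constant pump $\Omega$. The cooperativity $C$ is the ratio of forward
emission to loss, and we write $\beta=C/(1+C)$. The medium consists of an even
number $M$ of cells with $n=N/M$ atoms each. Signal 1 is the slow field in odd
cells and signal 2 is the slow field in even cells. The slow photon enters each
cell first and leaves it last, so it is stored in level $|s\rangle$ while the
fast photon passes. The pair is then multiplied by the transmission amplitude of
one atom,
\begin{equation}
 \tau=1-\frac{C\gamma}{(1+C)\gamma/2-i\Delta}\, ,\quad
 1-|\tau|^2=\frac{|1-\tau|^2}{C}\, .
 \label{tau}
\end{equation}
Repeated pulse collisions have long been used in classical fiber
switches~\cite{Moores}. The question here is what they cost in photon loss.

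A simple estimate gives the answer. A phase $\phi/M$ per cell causes a total
nonlinear loss $\phi^2/(CM)$. Delaying a pulse by its own duration causes a
linear loss of order $1/(Cn)$ per cell, or $M^2/(CN)$ in total. The two balance
at $M\sim N^{1/3}$, where both are of order $1/(CN^{1/3})$. We now prove this.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\emph{Propagation through the cells:---}
Put $\gamma_t=(1+C)\gamma$ and $r=2\Omega^2/\gamma_t$. In terms of the Laplace
variable $z$, the slow photon alone has the transfer function
$1-2\beta z/(r+z+2z^2/\gamma_t)$. The fast photon alone is unaffected. The pair
has one additional history, $g\to s\to d\to s\to g$, with kernel
\begin{equation}
 k(t-t_f)\,q(t_f-t_f')\,k(t_f'-t') .
 \label{connected}
\end{equation}
Here $t',t$ are the input and output times of the slow photon, and $t_f',t_f$
are those of the fast photon. The causal function $k$ has Laplace transform
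$\sqrt{2\beta r}/(r+z+2z^2/\gamma_t)$, and
$q(t)=-C\gamma e^{(i\Delta-\gamma_t/2)t}$ for $t>0$.

We take the long-pulse limit $r/\gamma\to0$ at fixed $N$, with the pulse shapes
fixed in units of $1/r$. In these units $k$ converges in $L^2$ to
$\sqrt{2\beta r}\,e^{-rt}$, and convolution with $q$ converges strongly to
multiplication by $\tau-1$. Each outer factor of Eq.~(\ref{connected}) defines a
map of norm at most $\|k\|$. Hence the scattering operators, and their finite
products, converge strongly. In the limit $t_f$ is unchanged and the slow photon
sees the kernel
\begin{align}
 &p(t-t')\big[1+(\tau-1)\,\mathbf 1(t'<t_f<t)\big],\label{kernel}\\
 &p(t)=(1-2\beta)\delta(t)+2\beta re^{-rt}\quad(t\ge0).\nonumber
\end{align}

For this scheme we assume $C\le1$, as is appropriate for an ensemble. Then $p$
is a probability distribution with mean $2\beta/r$ and variance
$4\beta(1-\beta)/r^2$. Linear propagation thus averages the pulse amplitude over
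a random delay, which is a sum of independent single-atom delays.

We choose the pulse duration as the unit of time and take
$f(t)=\sqrt2\cos\pi t$ for $|t|<1/2$, and zero otherwise. Photon 2 has the same
shape and arrives a time $1+\delta$ after photon 1, with $\delta>0$. We set
$r=\beta n/(1+\delta)$, so that the mean delay per cell is $2(1+\delta)$. At
every cell boundary the mean pulse centers are then separated by $1+\delta$, in
alternating order.

The intervals that the slow photon spends in successive atoms do not overlap, so
at most one contains $t_f$. The two-photon operator of a cell is therefore
exactly
\begin{equation}
 U=S+(\tau-1)\,\Pi_>S\,\Pi_< .
\end{equation}
Here $S$ is the linear propagator of the cell, and $\Pi_<$ ($\Pi_>$) projects on
the slow photon being earlier (later) than the fast one. Causality gives
$\Pi_<S\,\Pi_>=0$, and hence
\begin{equation}
 U-\tau S=(1-\tau)\,(\Pi_<S+S\,\Pi_>) .
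 \label{cell}
\end{equation}
The phase is thus uniform except on the part of the state in which the photons
enter or leave in the wrong order.

Let $\Phi_j$ be the product state obtained by linear propagation through $j$
cells. If photon $a$ should precede photon $b$, the wrongly ordered part of
$\Phi_j$ has norm at most $\|e^{z(t_a-t_b)}\Phi_j\|$ for any $z>0$. For
$|z|\le r/2$,
\[
 \int p(t)e^{zt}dt=1+\frac{2\beta z}{r-z}
 \le\exp\Big(\frac{2\beta z}{r}+\frac{4\beta z^2}{r^2}\Big).
\]
The triangle inequality, applied to the average over delays, bounds that norm by
$\exp(-z\delta+4\beta Nz^2/r^2)$. We choose $z=\delta r^2/(8\beta N)$, which is
less than $r/2$. We now replace $U$ by $\tau S$ one cell at a time, starting
with the first. Since $\|U\|\le1$ and $|1-\tau|\le1$, Eq.~(\ref{cell}) gives
\begin{equation}
 \|\Psi_{\rm out}-\tau^M\Phi_M\|\le\zeta\equiv
 2M\exp\Big[\frac{-\delta^2\beta N}{16(1+\delta)^2M^2}\Big].
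 \label{zeta}
\end{equation}

As output modes we take the input modes shifted by their mean delay. Each photon
is delayed by $N/2$ atoms. If $Y$ is its delay minus the mean, then
$A_{10}=A_{01}$ is real and
\[
 1-A_{10}=\tfrac12\mathbb E\|f-f(\cdot-Y)\|^2
 \le\frac{\pi^2}{2}\mathbb EY^2=\frac{\pi^2(1+\delta)^2M^2}{CN}.
\]
For $\theta=\phi/M\le\arcsin C$ we can choose $\Delta$ so that $\arg\tau=\theta$
and, by Eq.~(\ref{tau}),
\[
 |\tau|=\frac{\cos\theta+\sqrt{C^2-\sin^2\theta}}{1+C}
       =1-\frac{\theta^2}{2C}+O(\theta^4).
\]
Using $1-|x|^2\le2(1-{\rm Re}\,x)$ in Eq.~(\ref{eps}), we obtain
\begin{equation}
 \epsilon\le\frac{2\pi^2(1+\delta)^2M^2}{CN}+\frac{M(1-|\tau|)}2+\frac\zeta2 .
\end{equation}
Take $M\simeq(\phi^2N/16\pi^2)^{1/3}$ and $\delta=N^{-1/12}$. As $N\to\infty$ at
fixed $C$, the term $\zeta$ is negligible and
\begin{equation}
 \epsilon\le\frac{3\,(2\pi^2\phi^4)^{1/3}+o(1)}{4\,CN^{1/3}} .
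 \label{relay}
\end{equation}
For $\phi=\pi$ this is $9.33/(CN^{1/3})$. The gate needs no switching and no
optical elements between the cells.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\emph{Heralded operation:---}
By Eq.~(\ref{zeta}), nearly all of the error is loss or a change of the
individual pulse shapes. For dual-rail qubits both can be made independent of
the logical state. We use two stages, each with two copies of the medium tuned
to $\arg\tau=\phi/(4M)$. In the first stage the two rails $0$ share one medium
and the two rails $1$ share the other. In the second stage rail $0$ of each
photon shares a medium with rail $1$ of the other, and $\Delta$ is reversed.

Every photon undergoes the same linear propagation in either rail. The states
$|00\rangle$ and $|11\rangle$ acquire the factor $\tau^M$, while $|01\rangle$
and $|10\rangle$ acquire its complex conjugate. Up to single-qubit phases and
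the common factor $|\tau|^M$, this is the desired gate. The remainder has norm
at most $\zeta$, evaluated for $2N$ atoms and $2M$ cells. This holds for every
input state, because the rails are orthogonal.

We condition on the survival of both photons and, as in Ref.~\cite{Iakoupov},
refer the output to the linearly propagated modes. For fixed $\delta$ and
$M\propto N^{1/3}$, the failure probability is of order $1/(CN^{1/3})$ and the
conditional infidelity is
\begin{equation}
 \epsilon_{\rm her}\le[1+o(1)]\,\zeta^2\le\exp(-c\,\beta N^{1/3})
\end{equation}
for large $N$, with a constant $c>0$. This falls faster than any power of $N$,
whereas Ref.~\cite{Iakoupov} obtains $N^{-3/2}$, also in a narrow-band limit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\emph{Maximum phase shift in a forward medium:---}
We next ask whether another level scheme, or time-dependent control, could do
better. We call a chain of $N$ atoms a \emph{forward medium} of cooperativity
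$C$ if it has the following properties.

(i) Each atom has finitely many levels, labeled by integers $(n_1,n_2)$ with
$n_1+n_2\ge0$. These count the photons taken from each signal. The operators $H$
and $\Gamma$ conserve both labels. Each channel $\mu$ belongs to one signal $i$,
and $L_\mu$ lowers $n_i$ by one.

(ii) The initial state has labels $(0,0)$, and $H|g\rangle=\Gamma|g\rangle=0$.

(iii) The couplings obey $\sum_\mu L_\mu^\dagger L_\mu\le C\,\Gamma$.

The operators may differ between atoms and may be arbitrary bounded functions of
time. Between atoms we allow any linear element without gain that acts on each
signal separately, such as a delay line, a modulator or a mode filter.

The five-level scheme of Ref.~\cite{WMS} is of this type. For an atom starting
in their state $|1\rangle$, the states $|2\rangle,\dots,|5\rangle$ have labels
$(1,-1)$, $(1,0)$, $(1,0)$, $(1,1)$. For an atom starting in $|2\rangle$ one
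subtracts $(1,-1)$ from all labels. Our bound therefore applies to each
configuration of their initial mixture.

Define the single-photon and pair losses from the chosen modes by
\[
 \ell_s=2-|A_{10}|^2-|A_{01}|^2,\qquad \ell_p=1-|A_{11}|^2 .
\]
Our main result is that \emph{every forward medium satisfies, for all pulse
shapes,}
\begin{align}
 |A_{11}-A_{10}A_{01}|\le{}&\big(NC^3\,\ell_s\,\ell_p^2\big)^{1/4}\nonumber\\
 &+\tfrac52\sqrt{C(1+C)}\,(\ell_s+\ell_p).
 \label{bound}
\end{align}
No long-pulse limit is involved.

To prove this, write the two-photon operator of an atom as $S_1\otimes S_2+T$,
where $S_i$ is its one-photon operator for signal $i$. Telescoping the product
over the chain gives
\begin{equation}
 A_{11}-A_{10}A_{01}=\sum_{\rm atoms}\langle F_1\otimes F_2|T|\Psi\rangle .
 \label{tele}
\end{equation}
In each term $\Psi$ is the true, possibly entangled, pair amplitude that reaches
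the atom. The function $F_i$ is output mode $i$, propagated back to just behind
the atom with the adjoint one-photon operators. All three have norm at most one.
We define the local losses
\begin{align*}
 \lambda_i&=\|F_i\|^2-\|S_i^\dagger F_i\|^2,\qquad
 \lambda_s=\lambda_1+\lambda_2,\\
 \lambda_p&=\|\Psi\|^2-\|(S_1\otimes S_2+T)\Psi\|^2 .
\end{align*}
Every element of the chain is a contraction, so
$\sum\lambda_s\le\ell_s$ and $\sum\lambda_p\le\ell_p$. It remains to bound each
term of Eq.~(\ref{tele}) by the local losses.

We begin with a probability balance of the kind familiar from photon
storage~\cite{Gorshkov07}. One photon with amplitude $f$, $\|f\|\le1$, drives
the atomic amplitude $x$ according to
$\dot x=\mathcal Kx-\sum_\mu L_\mu^\dagger|g\rangle f_\mu$. The output is $f+b$
with $b_\mu=\langle g|L_\mu|x\rangle$. With $w=-2\,{\rm Re}(b^\dagger f)$ and
$|Lx|^2=\sum_\mu|L_\mu x|^2$ we have
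\[
 \frac{d}{dt}|x|^2=w-\langle x|\Gamma|x\rangle-|Lx|^2 .
\]
The loss is $\lambda=\int w\,dt-\|b\|^2$. Since $|b|\le|Lx|$, it is at least
$\int\langle x|\Gamma|x\rangle dt$. Property (iii) then gives
\begin{align}
 &\|b\|^2\le\|Lx\|^2\le C\lambda,\quad
 0\le\int w\,dt\le(1+C)\lambda,\nonumber\\
 &|x(t)|^2\le\int_{-\infty}^tw\,ds\le2\sqrt{C\lambda}.
 \label{one}
\end{align}
The adjoint problem has the same form with time reversed and $H\to-H$. Up to a
sign, its atomic amplitude is
\[
 u_i(t)=\int_t^\infty ds\,G(s,t)^\dagger
        \sum_\mu L_\mu^\dagger|g\rangle F_{i\mu}(s).
\]
Thus $u_i$ obeys Eq.~(\ref{one}) with $\lambda_i$, a corresponding function
$w_i$, and $\int_t^\infty$ in place of $\int_{-\infty}^t$. The overlap of an
atomic state with $u_i(t)$ is its amplitude to emit into $F_i$ after time $t$.

For the pair, let $x_\nu(s;t)$ be the amplitude that one photon is in the atom
at time $s$ while the other is due in channel $\nu$ at time $t>s$. Let $D(t)$ be
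the amplitude that both photons are in the atom. These are orthogonal components
of the state, and decay from either contributes to $\lambda_p$. Moreover
$x_\nu(\cdot\,;t)$ solves the one-photon equation with a slice of $\Psi$ as its
input. Property (iii), the probability balance and the Cauchy-Schwarz inequality
therefore give
\begin{align}
 &\iint_{s<t}|Lx(s;t)|^2ds\,dt+\|LD\|^2\le C\lambda_p,\nonumber\\
 &\int|x(t;t)|^2dt\le2\sqrt{C\lambda_p},
 \label{two}
\end{align}
with sums over $\nu$ understood.

We now list the histories that contribute to $T$. Those with at most one
absorption cancel against $S_1\otimes S_2$. So do those in which the atom
returns to $|g\rangle$ before the second absorption. What remains is
$\langle F_1\otimes F_2|T|\Psi\rangle=I_1+I_2-I_3$. With $\bar\imath=3-i$ and
$Q=1-|g\rangle\langle g|$,
\begin{align*}
 I_1&=\sum_{i,\,\mu\in i}\int dt\,F_{i\mu}^*(t)\,
      \langle u_{\bar\imath}(t)|L_\mu D(t)\rangle,\\
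 I_2&=-\sum_{i,\,\mu\in i,\,\nu}\iint_{s<t}ds\,dt\,F_{i\mu}^*(s)\\
    &\qquad\quad\times
      \langle L_\nu u_{\bar\imath}(t)|G(t,s)\,QL_\mu x_\nu(s;t)\rangle,\\
 I_3&=-\sum_{i,\,\nu\in i}\int dt\,\langle L_\nu u_i(t)|g\rangle\,
      \langle u_{\bar\imath}(t)|x_\nu(t;t)\rangle .
\end{align*}
In $I_1$ the atom holds both photons. In $I_2$ it rests in another level with
$n_1+n_2=0$ between two scatterings. The term $I_3$ is the part of
$S_1\otimes S_2$ in which the later photon is absorbed before the earlier one
has left. The Cauchy-Schwarz inequality and Eqs.~(\ref{one}) and (\ref{two})
yield
\begin{align}
 |I_1|&\le\sqrt{C\lambda_pP},\label{I1}\\
 |I_2|+|I_3|&\le C\sqrt{\lambda_s\lambda_p}
      +2C\lambda_s^{3/4}\lambda_p^{1/4}\le2C(\lambda_s+\lambda_p),\nonumber
\end{align}
where
\[
 P=\int\big(|F_2|^2|u_1|^2+|F_1|^2|u_2|^2\big)dt
\]
is the probability, in the adjoint linear problem, that the atom holds one
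photon while the other passes.

The constant in Eq.~(\ref{bound}) comes from a sharp estimate of $P$. We may
assume $F_1,F_2\ne0$. Let $t_1,t_2$ be independent random times with densities
$|F_i|^2/\|F_i\|^2$. Let $B$ be the indicator of the event $t_2<t_1$, with mean
$\bar B$, and let $B_i(t_i)=\mathbb E(B|t_i)$ have variance $V_i$. The variables
$B_1-\bar B$ and $B_2-\bar B$ are projections of $B-\bar B$ on orthogonal
subspaces, as in Hoeffding's decomposition~\cite{Hoeffding}. Hence
$V_1+V_2\le\bar B(1-\bar B)\le1/4$. By Eq.~(\ref{one}),
\begin{align*}
 \int|F_2|^2|u_1|^2dt&\le\int w_1B_1\,ds\\
 &=\int w_1(B_1-\bar B)\,ds+\bar B\int w_1\,ds\\
 &\le2\sqrt{C\lambda_1V_1}+(1+C)\lambda_1 .
\end{align*}
The other term of $P$ is treated in the same way, with $1-B_2$ in place of
$B_1$. Adding the two gives
\begin{equation}
 P\le\sqrt{C\lambda_s}+(1+C)\lambda_s .
\end{equation}
The sum over atoms is then $\sum P\le\sqrt{NC\ell_s}+(1+C)\ell_s$.
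Equations~(\ref{tele}) and (\ref{I1}) bound $|A_{11}-A_{10}A_{01}|$ by
$(C\ell_p\sum P)^{1/2}+2C(\ell_s+\ell_p)$, and Eq.~(\ref{bound}) follows.

Consider now any sequence of forward media with fixed $C$ and $\epsilon\to0$.
Then $A_{10},A_{01}\to1$ and $A_{11}\to e^{i\phi}$, so
\begin{equation}
 \liminf NC^3\,\ell_s\,\ell_p^2\ \ge\ 16\sin^4(\phi/2).
 \label{law}
\end{equation}
Equation~(\ref{eps}) implies $\ell_s+\ell_p\le4\epsilon$, and thus
$\ell_s\ell_p^2\le256\,\epsilon^3/27$. It follows that
\begin{equation}
 \epsilon\ge\frac{3\,[4\sin^4(\phi/2)]^{1/3}-o(1)}{4\,CN^{1/3}} .
 \label{lower}
\end{equation}
Our scheme, Eq.~(\ref{relay}), therefore has the optimal dependence on both $N$
and $C$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\emph{Attaining the maximum:---}
We now show that \emph{the right side of Eq.~(\ref{law}) cannot be increased,
for any $\phi$ and any $C>0$.} The estimate of $P$ suggests that photon 2 should
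always pass midway through photon 1. We maintain this arrangement with mode
filters between the atoms, adapting the principal-mode projection of
Ref.~\cite{Chudzicki}.

Give signal 1 two channels $c=0,1$. In Eq.~(\ref{atom}), give each channel its
own levels $e_c,s_c,d_c$ and its own pump, with rate $r_c$. Signal 2 couples
through $\sqrt{C\gamma}\sum_c|s_c\rangle\langle d_c|$, and $\Delta$ becomes a
Hermitian matrix on the levels $d_c$. Properties (i)--(iii) hold. By
Eq.~(\ref{tau}), $\tau=1-\beta+\beta\,\mathcal U$, where $\mathcal U$ can be any
$2\times2$ unitary matrix (an eigenvalue $1$ corresponds to infinite detuning).

For signal 1 we use the early mode $\sqrt{2\kappa}\,e^{\kappa t}$, $t<0$, and
its mirror image, the late mode. Photon 2 is centered at $t=0$ and is projected
on its input mode after every atom. After taking the long-pulse limit we let its
duration be negligible compared with $1/\kappa$ and $1/r_c$.
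Equations~(\ref{connected}) and (\ref{kernel}) then give the action of one atom
on the early and late amplitudes as
\begin{equation}
 \begin{pmatrix}m&0\\ y+\eta&m\end{pmatrix},\qquad
 \eta=y^{1/2}(\tau-1)\,y^{1/2}.
\end{equation}
Here $m=1-2\beta v$, $y=4\beta v(1-v)$ and $v=\kappa/(\kappa+r)$ are diagonal
matrices in $c$. We take $v$ small. In the absence of photon 2, $\eta=0$.

For $\eta=0$ the singular values in each channel are
$\sigma_\pm=(m^2+y^2/4)^{1/2}\pm y/2$, and
\[
 1-\sigma_+=\frac{4\beta(1-\beta)v^2}{1+\sigma_-}=\frac{y^2}{8C}\,[1+O(y)].
\]
The right singular vectors are $(\cos\alpha,\sin\alpha)$ and
$(\sin\alpha,-\cos\alpha)$, and the left ones are $(\sin\alpha,\cos\alpha)$ and
$(\cos\alpha,-\sin\alpha)$. Here $\tan^2\alpha=\sigma_-/\sigma_+$, so that
$\alpha=\pi/4+O(y)$. After each atom a linear element maps the left singular
vectors to the right ones and discards all other modes. In the basis $\pm$ one
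step is the contraction
\[
 W=\begin{pmatrix}
 \sigma_++\cos\alpha\;\eta\cos\alpha&\cos\alpha\;\eta\sin\alpha\\
 -\sin\alpha\;\eta\cos\alpha&\sigma_--\sin\alpha\;\eta\sin\alpha
 \end{pmatrix}.
\]

Consider a block of $n$ atoms with $y=2\mathsf X/n$, where
$\mathsf X={\rm diag}(X,RX)$. We keep $R$ fixed and let $X\to\infty$ with
$X^3=O(n)$. For a fixed Hermitian matrix $\Theta$ we choose
$\mathcal U=\exp(i\mathsf X^{-1/2}\Theta\mathsf X^{-1/2}/\beta)$. Then
\[
 Z\equiv n(W-1)=\begin{pmatrix}\xi-\Lambda&\xi\\
 -\xi&-2\mathsf X-\xi-\Lambda\end{pmatrix}+O(X^{-2}),
\]
with $\xi=i\Theta-\Theta\mathsf X^{-1}\Theta/(2\beta)$ and
$\Lambda=\mathsf X^2/(2Cn)=O(1/X)$.

Because $Z_{--}^{-1}=O(1/X)$, the map
$J\mapsto Z_{--}^{-1}[J(Z_{++}+Z_{+-}J)-Z_{-+}]$ is a strict contraction of the
unit ball for large $X$. Its fixed point is
$J=-(2\mathsf X)^{-1}\xi+O(X^{-2})$. The graph of $J$ is invariant under $W$,
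which gives
\[
 (W^n)_{++}+(W^n)_{+-}J=\big[1+(Z_{++}+Z_{+-}J)/n\big]^n .
\]
This shows first that $(W^n)_{++}=e^{i\Theta}+O(1/X)$. Since $W^n$ is a
contraction, it follows that $(W^n)_{+-}=O(X^{-1/2})$. Inserting this and using
$1/\beta-1=1/C$, we find
\begin{equation}
 (W^n)_{++}=\exp\Big[i\Theta-\frac{\Theta\mathsf X^{-1}\Theta}{2C}
 -\frac{\mathsf X^2}{2Cn}\Big]+O(X^{-3/2}).
 \label{block}
\end{equation}
We discard the modes $-$ at the end of each block. The input and output mode of
photon 1 is the mode $+$ of channel $0$.

We use $K$ such blocks, with $n=N/K$, to steer the channel amplitudes of the
pair along the path of unit vectors
\[
 \psi(u)=\big(\cos^2\vartheta+e^{i\phi}\sin^2\vartheta,\;
         |e^{i\phi}-1|\sin\vartheta\cos\vartheta\big).
\]
Here $\vartheta(u)$ rises smoothly from $0$ to $\pi/2$ as $u$ goes from $0$ to
$1$. The component $\psi_0$ thus follows the straight line from $1$ to
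$e^{i\phi}$. For block $j$ we choose $\Theta_j=O(1/K)$ such that $e^{i\Theta_j}$
maps $\psi((j-1)/K)$ to $\psi(j/K)$.

Let $X\to\infty$ with $X^3/N\to0$ at fixed $K$ and $R$. Then $\epsilon\to0$. We
have $A_{10}=\sigma_+^N$ in channel $0$ and $A_{01}=1$. Expanding
Eq.~(\ref{block}) to first order in its damping terms gives $A_{11}$. The result
is
\begin{align*}
 \ell_s&=\frac{K^2X^2}{CN}\,[1+o(1)],\qquad
 \ell_p=\frac{\mathcal E+o(1)}{CKX},\\
 \mathcal E&=\int_0^1\Big(|\psi_0'|^2+\frac{|\psi_1'|^2}{R}\Big)du+O(1/K).
\end{align*}
Hence $NC^3\ell_s\ell_p^2\to\mathcal E^2$. If $\sin^2\vartheta=u$ except for a
smoothing near the end points, $\int|\psi_0'|^2du$ is as close to
$|e^{i\phi}-1|^2$ as we wish. Taking $R$ and $K$ large then brings
$\mathcal E^2$ arbitrarily close to $16\sin^4(\phi/2)$, as claimed.

This construction also lowers the gate error. With one channel, one block and
$\Theta=\phi$, Eq.~(\ref{block}) gives
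$\epsilon=X^2/(2CN)+\phi^2/(4CX)+o(1/X)$. The choice $X^3=\phi^2N/4$ yields
$\epsilon\,CN^{1/3}\to\frac34(\phi^4/2)^{1/3}$. Together with
Eq.~(\ref{lower}), this places the least error of a $\pi$ gate among all forward
media in the range
\begin{equation}
 \frac{1.19}{CN^{1/3}}\le\epsilon_{\min}\le\frac{2.74}{CN^{1/3}}
 \label{range}
\end{equation}
for every fixed $C$ and all sufficiently large $N$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\emph{Limitations:---}
We have attained Eq.~(\ref{law}) in the regime $\ell_s\ll\ell_p$, whereas
$\epsilon$ is smallest when the two losses are comparable. The exact constant in
Eq.~(\ref{range}) therefore remains open. Both constructions use the long-pulse
limit and neglect ground-state decoherence and waveguide loss. Finite pulse
duration will set a floor for the heralded error. The second construction also
assumes ideal mode filters with unrestricted latency, and it serves only to
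establish sharpness. We have not analyzed the full hyperfine structure of a
particular atom.

An accurate gate requires $NC^3\gg1$. This is demanding, since $C=0.05$ and
$N=10^4$ give $NC^3\approx1$. In free space, diffraction restricts this
parameter. For a rough comparison with Ref.~\cite{WMS}, treat a beam of
wavelength $\lambda_0=2\pi/k_0$ and waist $w_0$ as a waveguide two Rayleigh
lengths long. At atomic density $\rho$ we then have $C\approx3/(2k_0^2w_0^2)$
and $N\approx2\pi\rho k_0w_0^4$. Only the loss from doubly excited states enters
$I_1$, and for an off-resonant Stark shift this loss is about
$\phi\gamma/|\Delta|$. The leading term of Eq.~(\ref{bound}) then suggests
\[
 \phi\lesssim0.73\sqrt{\ell_s}\;\frac{\lambda_0}{w_0}\,
 \frac{\gamma}{|\Delta|}\sqrt{\rho k_0^{-3}} .
\]
This has the form of the estimate in Ref.~\cite{WMS}, whose prefactor is $0.58$.
Their small phase thus reflects the small value of $NC^3$ in a focused beam,
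which a waveguide does not restrict.

The bound does not cover media with gain, resonators, or direct interactions
between atoms~\cite{Friedler,Gorshkov10}. Nor does it cover coherent
backscattering. The stationary-light gate~\cite{Iakoupov} has a better scaling
of the unheralded error than ours, and Eq.~(\ref{lower}) shows that no forward
medium can match it in this respect.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\emph{Conclusion:---}
Two co-propagating photons can acquire a uniform phase of $\pi$ from weakly
coupled atoms if they overtake each other many times. A static sequence of EIT
cells gives an error of order $1/(CN^{1/3})$ and an exponentially small heralded
error. No forward medium has a better scaling of the gate error. In the limit of
an accurate gate, phase and loss obey
$NC^3\ell_s\ell_p^2\ge16\sin^4(\phi/2)$, and this constant is the best possible.

\end{document}
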